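# Inference for high-dimensional logistic regression on arbitrary hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse logistic regression when the responses interact through a known weighted hypergraph. Miles and Bhattacharya constructed asymptotically normal estimators of linear functionals when every vertex has boundedly many neighbours, and asked about dense networks. We remove all restrictions on the number of neighbours, the sizes of the hyperedges and the signs of the interactions. The network enters our bounds only through $n_*=\sum_i e^{-2D_i}$, where $D_i$ is the absolute weighted degree of vertex $i$. A polynomial-time estimator satisfies a Berry–Esseen bound. It is asymptotically normal when $s\log d=o(\sqrt{n_*})$ and $n_*\gg\log^3 n$. On the complete graph, both the rate and the sparsity condition are optimal. We also treat pairwise interactions of bounded operator norm, including the Sherrington–Kirkpatrick model at every temperature.

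## 1. Introduction

Let $n,d\ge2$ and let $X_1,\dots,X_n\in\mathbb R^d$ be i.i.d. with law $P_X$. Given $X=(X_i)$, we observe one vector $y\in\{\pm1\}^n$ with law

$$
\mathbb P_\theta(y\mid X)=\frac1{Z(h)}\exp\Big(H(y)+\sum_{i=1}^n y_ih_i\Big),\qquad h_i=X_i^\top\theta,\qquad H(y)=\sum_{e\in E}g_e\,y_e. \tag{1}
$$

Here $E$ is a family of nonempty subsets of $[n]$, $y_e=\prod_{i\in e}y_i$, and the real weights $g_e$ are known. The target is $\xi^\top\theta$ for a given vector $\xi$, normalized so that $\|\xi\|_2=1$. Put

$$
D_i=\sum_{e\ni i}|g_e|,\qquad n_*=\sum_{i=1}^n e^{-2D_i}.
$$

We use the conditions of [1] on the parameter and the covariates. The covariates need not be centred.

**Assumption A.** For some $s\ge1$ and $\kappa\ge1$, we have $\|\theta\|_0\le s$ and $\|\theta\|_2\le\kappa$. For every unit vector $v$,

$$
\mathbb E\exp\big((X_1^\top v)^2/\kappa^2\big)\le2,\qquad \mathbb E(X_1^\top v)^2\ge\kappa^{-2}.
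$$

### 1.1 Previous results

To our knowledge, the best result on this problem is Theorem 2.1 of Miles and Bhattacharya [1]. It gives a studentized estimator of $\xi^\top\theta$ with a standard normal limit as $n,d\to\infty$, under Assumption A and three further conditions:

1. $g_e\ge0$ and $\max_iD_i\le1$;
2. every vertex has $O(1)$ neighbours;
3. $s=o\big(\sqrt n/(\sqrt{\log n}\,\log d)\big)$.

They pose the extension to dense networks as an open problem.

Rates of estimation under pairwise interactions were obtained in [2, 3]. Deb [4] proved central limit theorems for pseudolikelihood estimators on dense networks. Those theorems concern a fixed number of parameters, and assume bounded absolute row sums and a nondegenerate variance.

For independent data, Guo, Rakshit, Herman and Chen [5] treat general linear functionals, with the same factor $\sqrt{\log n}$ as in condition 3. Cai, Guo and Ma [6] construct intervals that are minimax optimal up to a logarithmic factor.

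### 1.2 New results

Section 2 defines an estimator $\widehat T$ and a standard error $\hat\sigma$. They are computable in time polynomial in $n$, $d$ and $|E|$, and they do not use $s$. Put

$$
\varepsilon_n=\frac{(\log n)^{3/2}}{\sqrt{n_*}}+\frac1d .
$$

**Theorem 1 (arbitrary hypergraphs).** There are $c,C>0$, depending only on $\kappa$, with the following property. For every hypergraph and all real weights, if Assumption A holds and $s\log d\le c\,n_*$, then

$$
\sup_{t\in\mathbb R}\Big|\mathbb P\Big(\frac{\widehat T-\xi^\top\theta}{\hat\sigma}\le t\Big)-\Phi(t)\Big|\le C\Big(\frac{s\log d}{\sqrt{n_*}}+\varepsilon_n\Big). \tag{2}
$$

Moreover, $\mathbb P(\hat\sigma>C/\sqrt{n_*})\le C\varepsilon_n$, and for every $t>0$,

$$
\mathbb P\Big(|\widehat T-\xi^\top\theta|>C\Big(\frac t{\sqrt{n_*}}+\frac{s\log d}{n_*}\Big)\Big)\le2e^{-t^2}+C\varepsilon_n. \tag{3}
$$

Condition 1 implies $n_*\ge e^{-2}n$. Theorem 1 therefore deletes condition 2, weakens condition 3 to $s=o(\sqrt n/\log d)$, and supplies a rate of convergence. It also relaxes condition 1. The signs are arbitrary, and root-$n$ inference only requires a positive fraction of the $D_i$ to be bounded.

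The next theorem covers models in which every absolute row sum may be of order $\sqrt n$.

**Theorem 2 (bounded operator norm).** In (1), let $H(y)=\frac12y^\top Jy+\sum_eg_ey_e$, where $J$ is a known symmetric matrix. Compute $n_*$ from the $g_e$ alone. Suppose that $\|J\|_{\rm op}\le L$ and $n_*\ge n/L$ for some $L\ge1$. Then Theorem 1 holds with constants depending only on $\kappa$ and $L$.

In the Sherrington–Kirkpatrick model at inverse temperature $\beta$, we have $\|J\|_{\rm op}\le3\beta$ with probability tending to one. So Theorem 2 applies for every fixed $\beta$, with $n_*=n$.

**Theorem 3 (optimality).** Consider the Curie–Weiss model, in which $E$ consists of all pairs and $g_e=\beta/n$. Here $\beta=\beta_n\ge0$ and $n_*=ne^{-2\beta(n-1)/n}$. Let $X_i=(1,X_i')$ with $X_i'\sim N(0,I_{d-1})$, and let $\Theta_s=\{\theta:\|\theta\|_0\le s,\ \|\theta\|_2\le3\}$. Assumption A then holds with $\kappa=3$. Fix $\alpha\in(0,1/2)$, and suppose that $n_*,d\to\infty$ and $2\le s\le d^\alpha$.

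(a) There is $c=c(\alpha)>0$ such that, for large $n$, every possibly randomized estimator $T$ satisfies

$$
\sup_{\theta\in\Theta_s}\mathbb P_\theta\Big(|T-\theta_1|\ge c\min\Big\{1,\frac1{\sqrt{n_*}}+\frac{s\log d}{n_*}\Big\}\Big)\ge\frac13 .
$$

(b) Suppose that, uniformly over $\Theta_s$, some statistics satisfy $(T-\theta_1)/\hat\sigma\Rightarrow N(0,1)$ and $\mathbb P_\theta(0<\hat\sigma\le C/\sqrt{n_*})\to1$ for a constant $C$. Then $s\log d=o(\sqrt{n_*})$.

In this setting, when $n_*\gg\log^3n$, normal inference at scale $n_*^{-1/2}$ is thus possible **if and only if** $s\log d=o(\sqrt{n_*})$. The constant $2$ in the definition of $n_*$ cannot be reduced.

### 1.3 Method and scope

Pseudolikelihood cannot give Theorem 1. Take a single hyperedge $e=[n]$ with $g_e=1$. The strong independent sets used in [1] then have one vertex. The full pseudolikelihood estimator is inconsistent even in the intercept-only model. Indeed, if $n_\pm$ count the two response values, that estimator is the solution $b$ of

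$$
\frac{n_+}{n_-}=\frac{1+e^{2y_e+2b}}{1+e^{2y_e-2b}} .
$$

The left side tends to $e^{2\theta}$. At $b=\theta\ne0$, the right side differs from $e^{2\theta}$ for both values of $y_e$.

We instead generate auxiliary variables from $y$ and condition on them. We use the bond variables of Swendsen–Wang and Edwards–Sokal [8, 9] and the Hubbard–Stratonovich field [10]. Neither requires knowledge of $\theta$. This is in the spirit of data fission [11]; a different conditioning device for Ising models appears in [12].

Given the auxiliary variables, $y$ has a product law restricted by parity constraints. The main new step uses matroid union to find about $n_*$ responses on which these constraints have a negligible effect.

For debiasing we use balancing weights [13, 14], with the extra constraint of [15, 5]. A small-ball argument in the style of [16] and convex duality show that the weights can be taken bounded. This removes the factor $\sqrt{\log n}$. The lower bound uses a sparse mixture, as in [7].

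As in [1], the interactions are known. Some such assumption is needed, since the temperature and intercept of the Curie–Weiss model cannot be estimated jointly [18]. Our estimator is randomized, and we do not claim that its variance has the optimal constant. Theorem 3 shows that $n_*$ is the right sample size in the worst case, not for every network.

**Notation.** In Sections 2–6, $c$ and $C$ denote positive constants depending only on $\kappa$ and $L$. Let $\psi=\log\cosh$. We use the elementary bounds

$$
e^{-2|x|}\le\psi''(x)\le1,\qquad|\psi'''|\le2\psi'',\qquad1-|\tanh x|\ge e^{-2|x|}.
$$

The second gives $e^{-2|u|}\le\psi''(x+u)/\psi''(x)\le e^{2|u|}$. Integrating twice,

$$
\psi(x+u)-\psi(x)-u\psi'(x)\ge\tfrac1{4e}\,\psi''(x)\min(u^2,|u|). \tag{4}
$$

Define the norm $\|x\|_*=\max(\|x\|_\infty,|\xi^\top x|)$. Its dual norm $\|\cdot\|_\circ$ satisfies $\|v\|_\circ\le\|v\|_1$.

## 2. The procedure

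We treat Theorems 1 and 2 together. For Theorem 1, put $J=0$ and $M=0$. For Theorem 2, put $M=10L^{3/2}$. The tuning constants $C_0,C_1,C_2$ are fixed and sufficiently large in terms of $\kappa$ and $L$.

**Step 1: auxiliary variables.** Declare each hyperedge with $g_ey_e>0$ *open*, independently, with probability $1-e^{-2|g_e|}$. Let $\omega$ be the set of open hyperedges. Put $K=J+\|J\|_{\rm op}I\succeq0$, draw an independent $G\sim N(0,I_n)$, and set

$$
\zeta=K^{1/2}y+G,\qquad z=K^{1/2}\zeta,\qquad V=\{i:|z_i|\le M\}.
$$

When $J=0$, we simply have $z=0$ and $V=[n]$.

**Step 2: pruning.** Give vertex $i$ the column $(\mathbf 1\{i\in e\})_{e\in\omega}\in\mathbb F_2^\omega$. Let $\ell=\lceil C_0\log n\rceil$. Choose disjoint sets $I_1,\dots,I_\ell\subseteq V$, each with linearly independent columns, whose union is as large as possible. Break ties using only $(\omega,\zeta)$. Put

$$
S=V\setminus(I_1\cup\dots\cup I_\ell).
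$$

Let $m=\lfloor|S|/2\rfloor$. Let $S_1$ and $S_2$ be the first $m$ and the next $m$ elements of $S$.

**Step 3: pilot estimate.** With $\lambda=C_1\sqrt{\log d/m}$, choose, using only the data indexed by $S_1$,

$$
\tilde\theta\in\arg\min_b\ \mathcal L(b)+\lambda\|b\|_1,\qquad \mathcal L(b)=\frac1m\sum_{i\in S_1}\big[\psi(z_i+X_i^\top b)-y_iX_i^\top b\big].
$$

Put $\tilde v_i=z_i+X_i^\top\tilde\theta$ and $\tilde w_i=\psi''(\tilde v_i)$.

**Step 4: debiasing.** Let $a\in\mathbb R^{S_2}$ minimize $\sum_{i\in S_2}\tilde w_ia_i^2$ subject to

$$
\Big\|\frac1m\sum_{i\in S_2}a_i\tilde w_iX_i-\xi\Big\|_*\le C_2\sqrt{\frac{\log d}m},\qquad\|a\|_\infty\le C_2. \tag{5}
$$

Output

$$
\widehat T=\xi^\top\tilde\theta+\frac1m\sum_{i\in S_2}a_i(y_i-\tanh\tilde v_i),\qquad\hat\sigma^2=\frac1{m^2}\sum_{i\in S_2}\tilde w_ia_i^2 .
$$

If $m=0$, or (5) is infeasible, or $\hat\sigma=0$, output $(0,1)$ instead.

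Write $\operatorname{rk}A$ for the rank over $\mathbb F_2$ of the columns indexed by $A$. The matroid union theorem of Edmonds and Nash-Williams [17, Chapter 42] states that

$$
\max|I_1\cup\dots\cup I_\ell|=\min_{F\subseteq V}\big(|V\setminus F|+\ell\operatorname{rk}F\big), \tag{6}
$$

and that a maximizer can be found in polynomial time. Steps 3 and 4 are convex programs.

## 3. The covariates given the responses

The set $S$ depends on $y$, so the retained covariates are not i.i.d. We control them by conditioning on all of $y$. Let $\mathcal G$ be the $\sigma$-field generated by $y$ and the external randomness of Step 1. That randomness is independent of $(X,y)$, and $\omega,\zeta,S_1,S_2$ are $\mathcal G$-measurable.

**Lemma 4.** Given $\mathcal G$ and any subfamily of $(X_j)_{j\ne i}$, the vector $X_i$ has a density $f$ with respect to $P_X$ such that

$$
c_1e^{-2|x^\top\theta|}\le f(x)\le c_1^{-1}e^{2|x^\top\theta|},\qquad c_1=\tfrac12e^{-\kappa^4}.
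$$

*Proof.* First condition on all the other $X_j$. By Bayes' formula, $f(x)$ is proportional to $\phi(x^\top\theta)/\phi(0)$, where $\phi(h_i)=e^{y_ih_i}/Z(h)$ with the other fields held fixed.

Since $|\partial_i\log Z|\le1$, we have $|(\log\phi)'|\le2$. Hence $\phi(t)/\phi(0)\in[e^{-2|t|},e^{2|t|}]$, and the normalizing constant lies between $\mathbb Ee^{-2|h_i|}$ and $\mathbb Ee^{2|h_i|}$. Both expectations lie in $[c_1,c_1^{-1}]$, by $2|t|\le t^2/\kappa^4+\kappa^4$ and Jensen's inequality.

Averaging over some of the $X_j$ preserves the bounds. ∎

**Lemma 5.** Let $I,I'$ be disjoint $\mathcal G$-measurable sets with $|I|=m\ge1$. Let $\mathcal F$ be generated by $\mathcal G$ and $(X_j)_{j\in I'}$. The following hold conditionally on $\mathcal F$.

(a) For an $\mathcal F$-measurable vector $u$, with probability at least $1-e^{-m}$,

$$
\frac1m\sum_{i\in I}(X_i^\top u)^2\le C\|u\|_2^2 .
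$$

(b) There is $c_2=c_2(\kappa)>0$ with the following property. For an $\mathcal F$-measurable $b$ with $\|b\|_2\le\kappa+1$, with probability at least $1-e^{-cm}$,

$$
\frac1m\sum_{i\in I}e^{-2|X_i^\top b|}\min(|X_i^\top v|,1)\ge c_2
$$

simultaneously for all $v$ with $\|v\|_2=1$ and $\|v\|_\circ\le c_2\sqrt{m/\log d}$.

*Proof.* Reveal the $X_i$, $i\in I$, in order. Let $f_i$ be the density of $X_i$ given $\mathcal F$ and the earlier ones. Lemma 4 applies to $f_i$.

(a) We may take $\|u\|_2=1$. By Cauchy–Schwarz, the conditional mean of $\exp((X_i^\top u)^2/2\kappa^2)$ is at most $c_1^{-1}(2\,\mathbb Ee^{4|h_1|})^{1/2}\le C$. Iterate this bound and apply Markov's inequality.

(b) Using fresh randomness, put $\bar X_i=X_i$ with probability $c_1e^{-2|X_i^\top\theta|}/f_i(X_i)$, and $\bar X_i=0$ otherwise. Given the past, the law of $\bar X_i$ is $c_1e^{-2|x^\top\theta|}P_X(dx)$, with the remaining mass at $0$. This law does not depend on the past. So the $\bar X_i$ are i.i.d., and they are sub-Gaussian.

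Let $F_v(x)=e^{-2|x^\top b|}\min(|x^\top v|,1)\in[0,1]$. Since $F_v(0)=0$, we have $F_v(X_i)\ge F_v(\bar X_i)$.

For a unit vector $v$, the Paley–Zygmund inequality gives $P_X(|x^\top v|\ge1/(2\kappa))\ge p_0$, where $p_0=p_0(\kappa)>0$. Choose $R=R(\kappa)$ such that $P_X(|x^\top\theta|+|x^\top b|>R)\le p_0/2$. Then

$$
\mathbb EF_v(\bar X_i)\ge c_1e^{-2R}p_0/(4\kappa)=:3c'.
$$

The maps $t\mapsto e^{-2|\bar X_i^\top b|}\min(|t|,1)$ are 1-Lipschitz and vanish at zero. Apply symmetrization, contraction and the sub-Gaussian maximal inequality. With independent random signs $\epsilon_i$, this gives

$$
\mathbb E\sup_{\|v\|_\circ\le\rho}\frac1m\sum_{i\in I}\big(\mathbb EF_v(\bar X_i)-F_v(\bar X_i)\big)\le2\rho\,\mathbb E\Big\|\frac1m\sum_{i\in I}\epsilon_i\bar X_i\Big\|_*\le C\rho\sqrt{\frac{\log d}m}.
$$

Take $\rho=c_2\sqrt{m/\log d}$, with $c_2\le c'$ so small that the right side is at most $c'$. By the bounded differences inequality, the supremum exceeds $2c'$ with probability at most $e^{-2c'^2m}$. ∎

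## 4. The retained responses are nearly independent

Let $F$ be a minimizer in (6), chosen as a function of $(\omega,\zeta)$. We have

$$
\Big|\bigcup_kI_k\Big|=\Big|\bigcup_kI_k\setminus F\Big|+\sum_k|I_k\cap F|\le|V\setminus F|+\ell\operatorname{rk}F,
$$

and by (6) equality holds. So $V\setminus F\subseteq\bigcup_kI_k$, and each $B_k=I_k\cap F$ indexes a basis for the columns of $F$. Consequently,

$$
F=S\sqcup B_1\sqcup\dots\sqcup B_\ell,\qquad|S|=\max_{A\subseteq V}\big(|A|-\ell\operatorname{rk}A\big). \tag{7}
$$

Put $W=(\omega,\zeta,(y_i)_{i\notin F})$ and $v_i=z_i+h_i$. Define a second law $\mathbb Q$ for $(X,W,(y_i)_{i\in S})$ as follows. The pair $(X,W)$ keeps its true law. Given $(X,W)$, the $y_i$, $i\in S$, are independent with means $\tanh v_i$.

**Proposition 6.** The true law of $(X,W,(y_i)_{i\in S})$ is within total variation distance $4/n$ of $\mathbb Q$.

*Proof.* Given $y$, the hyperedge $e$ is not open with probability $e^{-|g_e|-g_ey_e}$. It is open with probability $(1-e^{-2|g_e|})\mathbf 1\{g_ey_e>0\}$. The density of $\zeta$ given $y$ is proportional to $\exp(-\frac12\|\zeta\|_2^2+z^\top y-\frac12y^\top Ky)$. Also, $y^\top(K-J)y$ is constant on $\{\pm1\}^n$. Multiplying these factors by (1) gives

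$$
\mathbb P(y\mid X,\omega,\zeta)\ \propto\ \prod_ie^{y_iv_i}\prod_{e\in\omega}\mathbf 1\{y_e=\operatorname{sign}g_e\}. \tag{8}
$$

Now condition also on the responses outside $F$. Let $\mathcal C\subseteq\mathbb F_2^F$ be the span of the sets $e\cap F$, $e\in\omega$, where we identify sets with their indicator vectors. Its dimension is $r=\operatorname{rk}F$.

The constraints in (8) on $(y_i)_{i\in F}$ have a solution $y^0$, because the observed responses satisfy them. Their indicator function equals $2^{-r}\sum_{\chi\in\mathcal C}y^0_\chi y_\chi$.

Sum out the responses in $B=\bigcup_kB_k$. The density of $(y_i)_{i\in S}$ with respect to the product law is then proportional to $1+\varphi$, for a function $\varphi$ with

$$
|\varphi|\le\delta:=\sum_{\chi\in\mathcal C\setminus\{\emptyset\}}\ \prod_{i\in\chi\cap B}|\tanh v_i| .
$$

If $\delta\le1$, the normalized density is at least $(1-\delta)/(1+\delta)\ge1-2\delta$. So in all cases the conditional total variation distance is at most $2\delta$. It remains to prove that $\mathbb E\delta\le2/n$.

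For $i\in V$, Lemma 4 gives

$$
\mathbb E\big[1-|\tanh v_i|\ \big|\ \mathcal G,(X_j)_{j\ne i}\big]\ge c_1e^{-2M}\,\mathbb Ee^{-4|h_1|}\ge1-\tau
$$

for a constant $\tau=\tau(\kappa,M)\in(0,1)$. Apply this to one factor at a time, and then use the arithmetic–geometric mean inequality:

$$
1+\mathbb E[\delta\mid\mathcal G]\le\sum_{\chi\in\mathcal C}\prod_{k=1}^\ell\tau^{|\chi\cap B_k|}\le\frac1\ell\sum_{k=1}^\ell\sum_{\chi\in\mathcal C}\tau^{\ell|\chi\cap B_k|}=(1+\tau^\ell)^r .
$$

The equality holds because $B_k$ indexes a column basis, so $\chi\mapsto\chi\cap B_k$ is a bijection from $\mathcal C$ onto $\mathbb F_2^{B_k}$.

For large $C_0$ we have $\tau^\ell\le n^{-2}$. Since $r\le n$, it follows that $\mathbb E\delta\le e^{1/n}-1\le2/n$. ∎

## 5. Many responses are retained

Vertices that lie in no open hyperedge always belong to $S$, and their expected number is at least $n_*$. However, a single large hyperedge can cover all of them. We therefore construct a large set that meets only a few open hyperedges, and apply (7).

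**Proposition 7.** If $n_*\ge1$, then $\mathbb P(|S|<n_*/2)\le C(\log n)^{3/2}/\sqrt{n_*}$.

*Proof.* Split each $e$ into $\lceil2|g_e|\rceil$ parallel copies that share the weight $|g_e|$ equally. List all copies as $e_1,\dots,e_N$, with weights $\gamma_t\le1/2$. Put $p_t=1-e^{-2\gamma_t}$.

Let $\eta_t$ and $\eta_{t,i}$ be independent Bernoulli$(p_t)$ variables, independent of $(X,y,G)$. We can realize Step 1 by opening $e$ exactly when $g_ey_e>0$ and some copy of $e$ has $\eta_t=1$.

Put

$$
q_i(t)=\prod_{u>t:\ i\in e_u}(1-p_u),\qquad q_i=q_i(0)=e^{-2D_i}.
$$

Starting from $A_0=[n]$, we define decreasing sets $A_t$. Let $\Lambda=\sqrt{\ell n_*}\ge1$ and

$$
j_t=\sum_{i\in A_{t-1}\cap e_t}q_i(t).
$$

- If $j_t\le\Lambda$, call step $t$ *light*. Delete all of $e_t$ if $\eta_t=1$, and delete nothing otherwise.
- If $j_t>\Lambda$, call step $t$ *heavy*. Delete those $i\in e_t$ for which $\eta_{t,i}=1$.

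In both cases, a surviving vertex of $e_t$ is deleted with conditional probability $p_t$. Hence $\mathbb Ej_t=\sum_{i\in e_t}q_i/(1-p_t)$. Since $p_t/(1-p_t)=e^{2\gamma_t}-1\le4\gamma_t$,

$$
\sum_tp_t\,\mathbb Ej_t\le4\sum_iq_iD_i=2\sum_iq_i\log\frac1{q_i}\le2n_*\log\frac n{n_*}\le2n_*\log n. \tag{9}
$$

The second inequality is Jensen's, applied to the probabilities $q_i/n_*$.

The process $Y_t=\sum_{i\in A_t}q_i(t)$ is a martingale, with $Y_0=n_*$ and $Y_N=|A_N|$. At a light step, its increment has conditional variance $p_t(1-p_t)j_t^2$. At a heavy step, the conditional variance is $p_t(1-p_t)\sum_{i\in A_{t-1}\cap e_t}q_i(t)^2$. Both are at most $\Lambda p_tj_t$. By (9),

$$
\mathbb E|A_N|=n_*,\qquad\operatorname{Var}|A_N|\le2\Lambda n_*\log n .
$$

Let $N'$ be the number of heavy steps with $\eta_t=1$. Since $\eta_t$ is independent of $j_t$,

$$
\mathbb EN'=\sum_tp_t\,\mathbb P(j_t>\Lambda)\le2n_*(\log n)/\Lambda .
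$$

An open hyperedge that meets $A_N$ has a copy with $\eta_t=1$, and that step must have been heavy. Thus at most $N'$ open hyperedges meet $A_N$, and $\operatorname{rk}A_N\le N'$. Taking $A=A_N\cap V$ in (7) gives

$$
|S|\ge|A_N|-\ell N'-(n-|V|).
$$

By the Chebyshev and Markov inequalities, $|A_N|\ge7n_*/8$ and $\ell N'\le n_*/8$, except with probability at most

$$
\frac{128\Lambda\log n}{n_*}+\frac{16\ell\log n}\Lambda=144\log n\,\sqrt{\ell/n_*}.
$$

In Theorem 1 we have $V=[n]$, and the proof is complete.

In Theorem 2 we have $\|K\|_{\rm op}\le2L$. Also, $\|G\|_2\le2\sqrt n$ with probability at least $1-e^{-n/2}$. On that event $\|z\|_2\le5L\sqrt n$, so

$$
n-|V|\le25L^2n/M^2=n/(4L)\le n_*/4 .
$$

This completes the proof. ∎

## 6. Proof of Theorems 1 and 2

We take the constant in $s\log d\le cn_*$ sufficiently small, which also makes $n_*$ large. By Proposition 7, we may work on the event $m\ge n_*/5$. There $s\log d/m$ is as small as we need.

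We intersect this event with several others, each determined by $(X,W,(y_i)_{i\in S_1})$. Proposition 6 transfers probability bounds between $\mathbb P$ and $\mathbb Q$ at a cost of $4/n$. Put

$$
\Delta=\tilde\theta-\theta,\qquad w_i=\psi''(v_i),\qquad\epsilon_i=y_i-\tanh v_i .
$$

**The pilot estimate.** By Lemma 5(a), $\max_km^{-1}\sum_{S_1}X_{ik}^2\le C$, except with probability $de^{-m}$. Under $\mathbb Q$ and given $(X,W)$, the $\epsilon_i$ are independent, centred and bounded. For large $C_1$, Hoeffding's inequality and a union bound give

$$
\|\nabla\mathcal L(\theta)\|_\infty=\Big\|\frac1m\sum_{S_1}\epsilon_iX_i\Big\|_\infty\le\lambda/2,
$$

except with further probability $1/d$.

Let $U$ be the support of $\theta$. Optimality of $\tilde\theta$ gives

$$
0\le\mathcal D:=\mathcal L(\tilde\theta)-\mathcal L(\theta)-\nabla\mathcal L(\theta)^\top\Delta\le\tfrac{3\lambda}2\|\Delta_U\|_1-\tfrac\lambda2\|\Delta_{U^c}\|_1 .
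$$

Write $\Delta=\rho u$ with $\|u\|_2=1$, and suppose that $\rho>0$. Then $\mathcal D\le\frac32\lambda\sqrt s\,\rho$, and

$$
\|u\|_\circ\le\|u\|_1\le4\sqrt s\le c_2\sqrt{m/\log d}.
$$

Use (4), Cauchy–Schwarz, and Lemma 5(b) with $I=S_1$ and $b=\theta$. Except with probability $e^{-cm}$,

$$
\mathcal D\ge c\min(\rho^2,\rho)\,\frac1m\sum_{S_1}\Big(e^{-2|h_i|}\min(|X_i^\top u|,1)\Big)^2\ge c\,c_2^2\min(\rho^2,\rho).
$$

So $\min(\rho,1)\le C\lambda\sqrt s<1$. Therefore

$$
\|\Delta\|_2\le C\sqrt{s\log d/m}\le1,\qquad\|\Delta\|_1\le Cs\sqrt{\log d/m}. \tag{10}
$$

**The second half of the sample.** The vector $\tilde\theta$ is determined by $\mathcal G$ and $(X_i)_{i\in S_1}$. On the event (10), apply Lemma 5 under $\mathbb P$ with $I=S_2$ and $I'=S_1$. Except with probability $3e^{-cm}$, conclusion (b) holds with $b=\tilde\theta$, and

$$
\frac1m\sum_{S_2}(X_i^\top\xi)^2\le C,\qquad\frac1m\sum_{S_2}(X_i^\top\Delta)^2\le C\,\frac{s\log d}m . \tag{11}
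$$

Let $\mathcal E$ be the intersection of all these events. It is determined by $(X,W,(y_i)_{i\in S_1})$. Its complement has probability at most $C\varepsilon_n$ under both laws. From now on we work on $\mathcal E$.

**Feasibility of (5).** Consider the compact convex set

$$
\mathcal K=\Big\{\frac1m\sum_{S_2}a_i\tilde w_iX_i+x:\ \|a\|_\infty\le C_2,\ \|x\|_*\le C_2\sqrt{\log d/m}\Big\}.
$$

Its support function at a unit vector $v$ is

$$
C_2\Big(\frac1m\sum_{S_2}\tilde w_i|X_i^\top v|+\sqrt{\frac{\log d}m}\,\|v\|_\circ\Big).
$$

If $\|v\|_\circ\le c_2\sqrt{m/\log d}$, the first term in parentheses is at least $c_2e^{-2M}$ by Lemma 5(b). Otherwise the second term is at least $c_2$. So for $C_2\ge e^{2M}/c_2$, the set $\mathcal K$ contains the Euclidean unit ball. In particular $\xi\in\mathcal K$, which says that (5) is feasible.

**Bias.** We have $\widehat T-\xi^\top\theta=m^{-1}\sum_{S_2}a_i\epsilon_i+R$, where

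$$
R=\Big(\xi-\frac1m\sum_{S_2}a_i\tilde w_iX_i\Big)^{\!\top}\Delta+\frac1m\sum_{S_2}a_i\big[\psi'(v_i)-\psi'(\tilde v_i)+\tilde w_iX_i^\top\Delta\big].
$$

Since $|\psi'''|\le2$, each square bracket has absolute value at most $(X_i^\top\Delta)^2$. By (5), (10) and (11),

$$
|R|\le Cs\log d/m. \tag{12}
$$

**Variance.** The norm $\|\cdot\|_*$ controls the direction $\xi$. So (5), Cauchy–Schwarz and (11) give

$$
\frac12\le\frac1m\sum_{S_2}a_i\tilde w_iX_i^\top\xi\le C\,(m\hat\sigma^2)^{1/2}.
$$

Hence $c\le m\hat\sigma^2\le C_2^2$. This proves the stated bound on $\hat\sigma$.

Put $\sigma^2=m^{-2}\sum_{S_2}w_ia_i^2$. Since $|w_i-\tilde w_i|\le2|X_i^\top\Delta|$, (11) gives $m|\hat\sigma^2-\sigma^2|\le C\sqrt{s\log d/m}$. Consequently,

$$
m\sigma^2\ge c,\qquad|\hat\sigma/\sigma-1|\le C\sqrt{s\log d/m}. \tag{13}
$$

**Conclusion.** Work under $\mathbb Q$ and condition on $(X,W,(y_i)_{i\in S_1})$. Then $a$, $R$, $\sigma$ and $\hat\sigma$ are fixed. The variables $a_i\epsilon_i$, $i\in S_2$, are independent, centred and bounded by $2C_2$. Their total variance is $m^2\sigma^2$.

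By the Berry–Esseen theorem, the conditional probability that $(\widehat T-\xi^\top\theta)/\hat\sigma\le t$ differs from $\Phi((t\hat\sigma-R)/\sigma)$ by at most $C/\sqrt m$. By (12) and (13), uniformly in $t$,

$$
\Big|\Phi\Big(\frac{t\hat\sigma-R}\sigma\Big)-\Phi(t)\Big|\le C\Big(\Big|\frac{\hat\sigma}\sigma-1\Big|+\frac{|R|}\sigma\Big)\le C\,\frac{s\log d}{\sqrt m}.
$$

Integrate over $\mathcal E$, use $m\ge n_*/5$, and return to $\mathbb P$ by Proposition 6. This proves (2). Hoeffding's inequality in place of Berry–Esseen gives (3). ∎

## 7. Proof of Theorem 3

Here $H(y)=\frac\beta{2n}(\sum_iy_i)^2$ up to a constant, and $n_*\ge1$ implies $\beta\le\log n$. In this section $G$ is a standard normal scalar.

### 7.1 Comparison with independent responses

Suppose that $x\ge1$ satisfies $x-\beta\tanh x\ge1$, and put $\mu=\tanh x$. Since $\sinh2x\ge0.49\,e^{2x}$,

$$
\beta\psi''(x)\le\frac{2(x-1)}{\sinh2x}\le\frac{e^{-3}}{0.49}<0.102. \tag{14}
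$$

Let $Q_\theta$ be the law with the same covariates under which, given $X$, the responses are independent with means $\tanh(\beta\mu+h_i)$.

**Lemma 8.** If $\mathbb E\tanh(\beta\mu+h_1)=\mu$, then $\mathrm{TV}(\mathbb P_\theta,Q_\theta)\le0.06$ for large $n$, uniformly in $x$ and $\theta$.

*Proof.* The case $\beta=0$ is trivial. Otherwise put

$$
Y=\sqrt{\beta/n}\,\sum_i(y_i-\mu),\qquad\Psi=e^{Y^2/2}=\mathbb E_Ge^{GY}\ge1 .
$$

Completing the square gives $d\mathbb P_\theta/dQ_\theta=\Psi/\mathbb E_{Q_\theta}[\Psi\mid X]$. Using $\Psi\ge1$ and then Jensen's inequality,

$$
\mathrm{TV}(\mathbb P_\theta,Q_\theta)\le1-\mathbb E\frac1{\mathbb E_{Q_\theta}[\Psi\mid X]}\le1-\frac1{\mathbb E_{Q_\theta}\Psi}.
$$

Under $Q_\theta$, the $y_i$ are marginally i.i.d. with mean $\mu$. Thus $\mathbb E_{Q_\theta}e^{gY}=\exp\big(n\,\vartheta(g\sqrt{\beta/n})\big)$, where $\vartheta(u)=\psi(x+u)-\psi(x)-\mu u$.

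Taylor's theorem gives $\vartheta(u)\le\frac12e^{2|u|}\psi''(x)u^2$. Concavity of $t\mapsto\psi(\sqrt t)$ gives $\vartheta(u)\le\mu u^2/(2x)$, as in [19]. Also $\beta\mu/x\le\beta/(1+\beta)$. Together with (14), these yield

$$
\mathbb E_{Q_\theta}e^{gY}\le
\begin{cases}
e^{0.11g^2/2}&\text{if }|g|\le0.01\sqrt{n/\beta},\\
e^{\beta g^2/(2+2\beta)}&\text{for all }g.
\end{cases} \tag{15}
$$

Integrate over $g$ against the standard normal density. Since $\beta\le\log n$, the region $|g|>0.01\sqrt{n/\beta}$ contributes $o(1)$. Hence $\mathbb E_{Q_\theta}\Psi\le0.89^{-1/2}+o(1)$. Finally, $1-\sqrt{0.89}<0.06$. ∎

Now fix $x\in[1,1+\beta]$ with $x=1+\beta\tanh x$, and let $\theta^0=(1,0,\dots,0)$. Lemma 8 applies to $\theta^0$. Write $\mathbb P_0$ and $Q_0$ for the corresponding laws.

Put $f(u)=1/(1+e^{2u})$ and $p=f(x)$. By (14), $\beta(1-\mu)\le\beta(1-\mu^2)<1$. So $x\ge\beta$, and

$$
np\le ne^{-2\beta}\le n_* .
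$$

### 7.2 The term $n_*^{-1/2}$

Let $x'=x+0.1/\sqrt{n_*}$ and $\theta'=(x'-\beta\tanh x',0,\dots,0)$. By (14) and the monotonicity of $\psi''$ on $[0,\infty)$,

$$
0.089/\sqrt{n_*}\le\theta'_1-1\le0.1/\sqrt{n_*}.
$$

Lemma 8 applies to $\theta'$, with $x'$ in place of $x$. Under the two comparison laws, the responses are independent of $X$ and i.i.d., with fields $x$ and $x'$ respectively. The Kullback–Leibler divergence between these laws is at most

$$
\tfrac n2\psi''(x)(x'-x)^2\le2np\,(x'-x)^2\le0.02 .
$$

Pinsker's inequality and Lemma 8 give $\mathrm{TV}(\mathbb P_0,\mathbb P_{\theta'})\le0.22$.

### 7.3 The term $s\log d/n_*$

Let $k=s-1$, and take any $t>0$ with

$$
t^2\le c_0\min\{1,\ k\log d/n_*\}, \tag{16}
$$

where $c_0=c_0(\alpha)$ is small.

We first choose an intercept shift that hides a slope vector of length $t$. Put $\bar f(a)=\mathbb Ef(x+a+tG)$. Direct differentiation gives $|f'|\le2f$, $|f'''|\le8f$ and $f''(x)\ge2p$. For small $t$, it follows that

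$$
\bar f(0)\ge p(1+t^2-Ct^3)\ge p(1+t^2/2),\qquad\bar f(1)\le2e^{-2}p\,\mathbb Ee^{2t|G|}<p .
$$

So $\bar f(a)=p$ for some $a\in(0,1)$. Since $\bar f(a)\ge e^{-2a}\bar f(0)$, we have $a\ge ct^2$.

Choose $k$ disjoint blocks of $b=\lfloor(d-1)/k\rfloor$ slope coordinates. In each block, let $\gamma\in\mathbb R^{d-1}$ have the entry $t/\sqrt k$ at one independent uniform position. All other entries are zero.

Then $\theta^\gamma=(1+a,\gamma)$ lies in $\Theta_s$. It satisfies the hypothesis of Lemma 8, by the choice of $a$. Write $\mathbb P_\gamma$ and $Q_\gamma$ for its two laws, and $\bar{\mathbb P}$ for the average of $\mathbb P_\gamma$ over $\gamma$. Put $L_\gamma=dQ_\gamma/dQ_0$ and $\bar L=\mathbb E_\gamma L_\gamma$.

Let $f_\gamma=f(x+a+\gamma^\top X_1')$, which has mean $p$. The Gaussian Poincaré inequality gives

$$
\operatorname{Var}f_\gamma\le Cp^2t^2. \tag{17}
$$

If the supports of $\gamma$ and $\gamma'$ share $N$ coordinates, then $\gamma^\top X_1'$ and $\gamma'^\top X_1'$ have correlation $N/k$. The Hermite expansion gives $\operatorname{Cov}(f_\gamma,f_{\gamma'})\le(N/k)\operatorname{Var}f_\gamma$. Therefore

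$$
\mathbb E_{Q_0}L_\gamma L_{\gamma'}=\Big(1+\frac{\operatorname{Cov}(f_\gamma,f_{\gamma'})}{p(1-p)}\Big)^n\le e^{Cnpt^2N/k}\le d^{\,Cc_0N}.
$$

For independent $\gamma$ and $\gamma'$, we have $N\sim\mathrm{Bin}(k,1/b)$. Choose $c_0$ with $Cc_0<1-2\alpha$. Then

$$
\mathbb E_{Q_0}(\bar L-1)^2\le\exp(kd^{\,Cc_0}/b)-1\to0. \tag{18}
$$

With Lemma 8, this gives $\mathrm{TV}(\mathbb P_0,\bar{\mathbb P})\le0.12+o(1)$.

**Proof of (a).** Take equality in (16). We now have two alternatives to $\theta^0$, each within total variation distance $0.22$ for large $n$. They change $\theta_1$ by at least $c/\sqrt{n_*}$ and $c\min\{1,s\log d/n_*\}$ respectively. Use the one with the larger change. By Le Cam's two-point argument, any estimator errs by at least half that change with probability at least $(1-0.22)/2>1/3$, at some parameter in $\Theta_s$. ∎

**Proof of (b).** Suppose that $s\log d/\sqrt{n_*}$ is bounded away from zero along a subsequence. Along it, take $t^2=c_0\min\{n_*^{-1/2},k\log d/n_*\}$. Then $t\to0$, and $a\ge c/\sqrt{n_*}$ for some $c>0$. We claim that $\mathrm{TV}(\mathbb P_0,\bar{\mathbb P})\to0$.

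The marginal law of $y$ is the same under $Q_0$ and every $Q_\gamma$. So the number $\bar\Psi=\mathbb E_{Q_0}\Psi\ge1$ is common to them, and $\mathbb P_0=\Psi Q_0/\bar\Psi$. Compare each $\mathbb P_\gamma$ with $\Psi Q_\gamma/\bar\Psi$, and use $\Psi=\mathbb E_Ge^{GY}$. This gives $2\,\mathrm{TV}(\mathbb P_0,\bar{\mathbb P})\le\mathbb E\,\Gamma(G)$, where

$$
\Gamma(g)=\mathbb E_{Q_0}\big[e^{gY}|\bar L-1|\big]+\mathbb E\,\big|\mathbb E_{Q_\gamma}[e^{gY}\mid X]-\mathbb E_{Q_0}e^{gY}\big| .
$$

The second term does not depend on $\gamma$.

We have $\Gamma(g)\le4\,\mathbb E_{Q_0}e^{gY}$. By (15), the region $|G|>R$ therefore contributes at most $4\int_{|g|>R}e^{-0.44g^2}dg+o(1)$. So it suffices to show that $\Gamma(g)\to0$ uniformly on $|g|\le R$, for each fixed $R$.

The first term of $\Gamma$ tends to zero by Cauchy–Schwarz, (15) and (18).

For the second term, $\mathbb E_{Q_\gamma}[e^{gY}\mid X]$ is a product of $n$ i.i.d. factors, each with mean at least $1$. Each factor is an affine function of a copy of $f_\gamma$, with slope $O(R\sqrt{\beta/n})$. By (15) and (17), the product has variance at most

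$$
e^{0.11R^2}\big(e^{CR^2\beta p^2t^2}-1\big).
$$

This tends to zero, because $t\to0$ and $\beta p^2$ is bounded by (14). The claim follows.

Uniform asymptotic normality gives $\bar{\mathbb P}(T\le1+a)\to1/2$. By the claim, $\mathbb P_0(T\le1+a)\to1/2$ as well. But under $\mathbb P_0$ we have $a/\hat\sigma\ge c/C$ with probability tending to one, so

$$
\liminf\,\mathbb P_0(T\le1+a)\ge\Phi(c/C)>1/2 .
$$

This is a contradiction. ∎
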